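\documentclass[a4paper,aps,pre,onecolumn,showkeys]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pc}{P_{\mathrm{cum}}}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Recurrence laws for conservative islands under uncorrelated and correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise lets chaotic trajectories enter the regular islands of a conservative map, and this changes the recurrence time statistics (RTS). The change has been described by simulations and random-walk models. Here we prove laws for the cumulative RTS $\Pc(\tau)$ of the map itself. With $s$ the standard deviation of the noise, we show that: (i) for every measure-preserving map with weak Gaussian or uniform white noise, $\Pc(\tau)\ge cs\tau^{-1/2}\sum_{\tau'>\tau}\Pc(\tau')$ up to $\tau=s^{-2}$; (ii) if the map has an island, as the standard map does at $K=3.28$ and $K=4.23$, then $cs\tau^{-1/2}e^{-Cs^2\tau}\le\Pc(\tau)\le C\tau^{-1}e^{-cs^2\tau}$ at all times, with no hypothesis on the chaotic sea; (iii) the exponent of enhanced trapping therefore lies in $[1/2,1]$, and smooth maps realize every value in $[1/2,1)$ in the weak-noise limit; and (iv) intermittent noise produces an algebraic tail, whose exponent and amplitude we determine, while Gaussian noise with the same distribution and the same power-law correlation produces an exponential tail.
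\end{abstract}

\keywords{Standard map, recurrence times, noise-enhanced trapping.}
\maketitle

\section{Introduction}

No physical system is isolated, and weak random forcing is the simplest model of its surroundings. In an area-preserving map such forcing carries trajectories across invariant curves. It modifies diffusion \cite{KRW} and cuts off the algebraic decays caused by sticky motion \cite{FMG}. It can also lengthen recurrences, since a trajectory that has entered an island leaves it slowly. This enhanced trapping was found in coupled maps \cite{AK}, in scattering \cite{AE} and in billiards \cite{ALL}. Those works model the island by a one-dimensional random walk, which predicts a decay $\tau^{-1/2}$ of the recurrence time statistics (RTS) up to a time of the order of the inverse noise variance. The bias of the walk was analyzed in \cite{KKK}. Rigorous work on randomly perturbed standard maps has addressed other quantities, such as Lyapunov exponents \cite{BXY,DLG} and mixing rates \cite{LS}.

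Our starting point is the numerical study of da Silva, Manchein and Beims \cite{SMB}. For the standard map at $K=3.28$ and $K=4.23$ they concluded that penetration of the islands is controlled mainly by the standard deviation of the noise, and they measured a trapping exponent $\varepsilon=0.65$. With a strong power-law correlated noise they also saw an algebraic tail at $K=3.28$, though not at $K=4.23$. For the Harper map, Homan and Meiss \cite{HM} later fitted trapping exponents between $0.58$ and $0.94$. To our knowledge none of these decay laws has been proved for the standard map. The obvious obstacle is that almost nothing is known rigorously about its chaotic sea at such parameters.

We avoid this obstacle by means of an inequality for the RTS that holds for every measure-preserving map (Theorem \ref{t1}). Combined with KAM theory, it gives upper and lower bounds at all times and proves enhanced trapping (Theorem \ref{t2}). We then show that the random-walk exponent $1/2$ is exact for a single stay inside a smooth KAM curve, but is in general only the smallest possible value (Theorem \ref{t3}). For correlated noise we find the exact tail produced by intermittency, and show that the correlation function does not decide whether the tail is algebraic (Theorems \ref{t4} and \ref{t5}).

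Section \ref{model} defines the model and constructs the islands. Section \ref{dyn} estimates survival probabilities in phase space. The RTS, the trapping exponent and correlated noise are treated in Secs.~\ref{rts}, \ref{expo} and \ref{corr}, and Sec.~\ref{conc} collects the conclusions.

\section{The noisy standard map}
\label{model}

As in \cite{SMB}, we consider on the torus $\T^2=(\mathbb R/\mathbb Z)^2$ the map
\begin{equation}
p_{n+1}=p_n+\frac{K}{2\pi}\sin(2\pi x_n)+\eta_n,\qquad x_{n+1}=x_n+p_{n+1},
\end{equation}
where $\eta_n=D\xi_n/(2\pi)$ is a stationary noise. In the variables $Z=(y,p)$, $y=x-p$, it reads
\begin{equation}
Z_{n+1}=F(Z_n)+\eta_ne,\qquad e=(0,1),
\label{gen}
\end{equation}
with $F(y,p)=\bigl(y+p,\;p+\frac K{2\pi}\sin2\pi(y+p)\bigr)$. Unless stated otherwise, $F$ may be any measurable map that preserves the area $\mu$.

The recurrence region in \cite{SMB} is a band of momenta. We allow any measurable set $R$ containing $\T\times B$, where $B$ is a closed arc of length $b\in(0,1)$. Let $Z_0$ have law $\mu$ and be independent of the noise. The cumulative RTS and the survival probability are
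\[
\Pc(\tau)=\Pb(Z_1,\dots,Z_\tau\notin R\mid Z_0\in R),\qquad S_n=\Pb(Z_0,\dots,Z_n\notin R).
\]
Every realization of (\ref{gen}) preserves $\mu$, so $(Z_n)$ is stationary. As in Kac's lemma \cite{Kac}, this gives
\[
q_n:=\mu(R)\Pc(n)=S_{n-1}-S_n .
\]
Since $q_n$ is nonincreasing,
\begin{equation}
(m-n)\,q_m\le S_n-S_m\le(m-n)\,q_{n+1}\qquad(0\le n<m).
\label{mono}
\end{equation}

\emph{White noise} means that the $\eta_n$ are independent and identically distributed. For two independent copies $\eta,\eta'$ we put
\[
\zeta=\eta-\eta',\qquad m_r=\E\bigl[|\zeta|^r\,\mathbf 1_{|\zeta|\le b}\bigr]\qquad(r=1,2).
\]
We call white noise \emph{regular} if $\eta$ has standard deviation $s\in(0,b/2]$ and $\eta/s$ has an even density that is at most $M$ everywhere and at least $1/M$ on $[-1/M,1/M]$. Here $M\ge1$ is fixed. The Gaussian and uniform laws qualify with $M=4$, and a symmetrically truncated Gaussian qualifies for a suitable $M$. For regular noise, Chebyshev's inequality gives $\Pb(|\zeta|>2s)\le1/2$, and the density of $\zeta$ is at most $M/s$. Hence
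\begin{equation}
\Pb\Bigl(\frac{s}{8M}\le|\zeta|\le2s\Bigr)\ge\frac14,\qquad m_1\asymp s,\qquad m_2\asymp s^2 .
\label{good}
\end{equation}
The positive constants $c,C$, and those implied by $\asymp$, may depend on the map, the region, the island and $M$. They never depend on $s$ or on time.

\subsection{Islands near the central point}
\label{isl}

We say that $F$ \emph{has an island} if there is a Lipschitz function $h:\T^2\to[0,1]$, not identically zero, with
\begin{equation}
h\circ F=h,\qquad h=0\ \text{ on }R.
\label{h}
\end{equation}

Such functions come from the KAM theorem in its Whitney-smooth form \cite{SM,Laz,Pos}. Call an elliptic fixed point of an analytic area-preserving map \emph{nondegenerate} if its multipliers are not roots of unity of order at most four and its first twist coefficient is nonzero. The theorem states that every neighborhood of such a point contains a smoothly embedded annulus $\Phi(\T\times[0,1])$ around it, whose circles $\Phi(\T\times\{r\})$ are invariant for all $r$ in a closed set $\mathcal C$ of positive length.

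Let $r$ increase outwards, and let $r_*\in(0,1)$ be a density point of $\mathcal C$. Define $h_0=|\mathcal C\cap[r,r_*]|$ on the circle $r\le r_*$. Extend $h_0$ by a constant inside the annulus and by zero outside the circle $r_*$. This function is Lipschitz. It is invariant because it is constant on each invariant circle and on each gap between such circles. For a fixed point at positive distance from $R$ we choose a small neighborhood and take $h=h_0$. For an orbit of period two we apply the construction to $F^2$ and take $h=h_0+h_0\circ F$. Since $r_*$ is a density point,
\begin{equation}
V(w):=\mu\{0<h<w\}\le Cw .
\label{Vkam}
\end{equation}

It remains to check nondegeneracy. Consider a recurrence $u_{n+1}+u_{n-1}=g(u_n)$ with a fixed point $u_*$ at which $g'=2\kappa=2\cos\omega$. Its normal form is found by substituting $u=u_*+a\cos\psi+a^2(b_0+b_2\cos2\psi)+O(a^3)$, where $\psi$ advances by $\omega(a)$ at each step. The terms of order $a^2$ give $b_0=g''/[8(1-\kappa)]$ and $b_2=-b_0/(1+2\kappa)$. The first harmonic at order $a^3$ gives
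\[
2\cos\omega(a)=2\kappa+\frac{a^2}{8}\,T+\dots,\qquad T=g'''+\frac{(1+4\kappa)(g'')^2}{2(1-\kappa)(1+2\kappa)} .
\]
The twist is nonzero when $T\ne0$.

For the central point $(x,p)=(1/2,0)$ we put $u=2\pi x-\pi$. Then $g(u)=2u-K\sin u$, $\kappa=1-K/2$ and $T=K$. The point is nondegenerate for $0<K<4$, $K\ne2,3$, and in particular for $K=3.28$.

For $K=4.23$ we replace $u_n$ by $(-1)^nu_n$, which gives $g(u)=-2u+K\sin u$. The fixed-point equation $K\sin u_*=4u_*$ has a root in $(0.57,0.58)$. There $0.76<\kappa<0.79$, $(g'')^2=16u_*^2>5$ and $|g'''|\le K$, so $T>10-K>0$. Moreover $0<\cos2\omega<1$. Thus $F^2$ has a nondegenerate elliptic point, and its orbit has $p=\pm u_*/\pi$.

Taking $p\in[-1/2,1/2]$, we conclude that the standard map has an island at both parameters whenever $R\subset\{|p|\ge0.2\}$.

\section{Survival in phase space}
\label{dyn}

In this section the noise is white. We write $\|\cdot\|_r$ for the $L^r(\mu)$ norm, $\|\cdot\|=\|\cdot\|_2$, and
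\[
Ng(z)=\E g(z+\eta e),\qquad \Delta_tg(z)=g(z+te)-g(z).
\]
Let $v_n(z)$ be the probability that $Z_0,\dots,Z_n\notin R$ when $Z_0=z$. If $\chi$ is the indicator of the complement of $R$, then
\begin{equation}
v_0=\chi,\qquad v_{n+1}=\chi\cdot(Nv_n)\circ F,\qquad S_n=\int v_n\,d\mu .
\label{rec}
\end{equation}

\subsection{Smoothing by the noise}

Expanding the square shows that
\[
\cE(g):=\tfrac12\E\|\Delta_\zeta g\|^2=\|g\|^2-\|Ng\|^2 .
\]
By (\ref{rec}), $\cE(v_k)\le\|v_k\|^2-\|v_{k+1}\|^2$.

\begin{lemma}\label{l1}
If $g$ is bounded and vanishes on $R$, then
\[
m_1\|g\|_1\le\E\|\Delta_\zeta g\|_1,\qquad \|Ng\|\le\rho\|g\|,\qquad\rho:=(1-m_2/2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $0<|t|\le b$. The points $z+jte$ cannot jump over the band, so they reach it within $m=\lceil(1-b)/|t|\rceil\le1/|t|$ steps. Thus $|g(z)|\le\sum_{j=0}^{m-1}|\Delta_tg(z+jte)|$, and $|t|\,\|g\|_r\le\|\Delta_tg\|_r$. Raise this to the power $r=1$ or $2$ and average over $t=\zeta$.
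\end{proof}

The next lemma is the main step. By pairing the past of a trajectory with its future, it shows that the single number $q_n$ controls both the roughness of $v_k$ and the size of the layer where $v_k$ is far from $0$ and $1$.

\begin{lemma}\label{l2}
For each $n\ge1$ there is a $k$ with $n\le k<2n$ such that
\[
\cE(v_k)\le5q_n,\qquad\int v_k(1-v_k)\,d\mu\le4nq_n,\qquad\|v_k\|^2\ge S_n-5nq_n .
\]
\end{lemma}

\begin{proof}
Let $v_k^*(z)=\Pb(Z_0,\dots,Z_k\notin R\mid Z_k=z)$. Then $0\le v_k^*\le1$ and $\int v_k^*\,d\mu=S_k$. The Markov property at time $k$ gives $\int v_kv_k^*\,d\mu=S_{2k}$. From $\|v_k-v_k^*\|^2\ge0$ we get $\|v_k\|^2\ge2S_{2k}-S_k$. By (\ref{mono}), for $n\le k\le2n$,
\[
\int v_k(1-v_k)\,d\mu=S_k-\|v_k\|^2\le2(S_k-S_{2k})\le4nq_n .
\]
In the same range $S_k\ge S_n-nq_n$, which gives the third inequality. Using it at $k=2n$, together with $\|v_n\|^2\le S_n$, we find
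\[
\sum_{k=n}^{2n-1}\cE(v_k)\le\|v_n\|^2-\|v_{2n}\|^2\le5nq_n .
\]
One of the $n$ terms is therefore at most $5q_n$.
\end{proof}

\subsection{Confinement by an island}

For diffusions with an incompressible drift, first integrals bound the principal eigenvalue \cite{BHN}. We need a finite-time version for kicks that need not be Gaussian. We obtain it from the entropy argument of Donsker and Varadhan \cite{DV} and an explicit coupling.

\begin{lemma}\label{l3}
For regular noise and any Lipschitz $h\ge0$ satisfying (\ref{h}),
\begin{equation}
\int h^2\ln\frac1{v_n}\,d\mu\le C_M\,ns^2\,\|\partial_ph\|^2,\qquad C_M=8+512M^2 .
\label{ent}
\end{equation}
\end{lemma}

\begin{proof}
We first work on one circle $y=\text{const}$, write $h'=\partial_ph$, and prove that
\begin{equation}
\int h^2\ln\frac{v}{Nv}\,dp\le C_Ms^2\int h'^2\,dp
\label{one}
\end{equation}
for every $v$ bounded above and below by positive constants.

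Let $f$ be the density of $\eta$ modulo one. Cut the circle into equal arcs $J$ of length $\ell\in[s/(2M),s/M]$. Define
\[
\nu(p,p')=h(p)^2f(p'-p),\qquad\pi_0(p,p')=\min\{h(p),h(p')\}^2f(p'-p),
\]
and $r(p)=h(p)^2-\int\pi_0\,dp'$. Then $0\le r\le h^2$ and $r\le2h\,\E|\Delta_\eta h|$. Put $\pi_1(p,p')=r(p)r(p')/\int_Jr$ if $p,p'$ lie in the same arc $J$ and $\int_Jr>0$, and $\pi_1=0$ otherwise.

The density $\pi=\pi_0+\pi_1$ is symmetric, both its marginals equal $h^2$, and it vanishes where $\nu$ does. Jensen's inequality gives
\[
h(p)^2\ln Nv(p)\ge\int\pi\,\ln\frac{v(p')\,\nu}{\pi}\,dp' .
\]
We integrate over $p$ and use the second marginal. Since $\pi$ and $\nu$ have equal mass, the left side of (\ref{one}) is at most
\begin{equation}
\iint\pi\ln\frac\pi\nu\le\iint\frac{(\pi-\nu)^2}{\nu}\le2\iint\frac{(\pi_0-\nu)^2}\nu+2\iint\frac{\pi_1^2}\nu .
\label{chi}
\end{equation}
The first integral on the right is at most $4\E\int|\Delta_\eta h|^2\le4s^2\int h'^2$.

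For the second, note that $f(p'-p)\ge1/(Ms)$ on $J\times J$. The arc $J$ therefore contributes at most
\[
Ms\,\frac{\int_J(r^2/h^2)\,\int_Jr^2}{(\int_Jr)^2}\le Ms\,\sup_J\frac r{h^2}\,\sup_Jr ,
\]
with $0/0=0$. Lift $h$ to the real line, let $J_\eta$ be $J$ extended by $|\eta|$ at both ends, and set $o_J=\E\int_{J_\eta}|h'|$. On $J$ the oscillation of $h$ is at most $o_J$, and $r\le2ho_J$. If $\max_Jh\le2\min_Jh$, the product of the two suprema is at most $8o_J^2$. Otherwise $\max_Jh\le2o_J$, and $r\le h^2$ bounds the product by $4o_J^2$.

The intervals $J_\eta$ cover each point of the circle at most $2+2|\eta|/\ell$ times. By the Cauchy--Schwarz inequality,
\[
\sum_Jo_J^2\le\E\Bigl[(\ell+2|\eta|)\Bigl(2+\frac{2|\eta|}\ell\Bigr)\Bigr]\int h'^2\le\frac{16s^2}{\ell}\int h'^2\le32Ms\int h'^2 .
\]
The last integral in (\ref{chi}) is thus at most $256M^2s^2\int h'^2$, and (\ref{one}) follows.

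Now let $v_n^\delta=\delta+(1-\delta)v_n$ with $0<\delta<1$. Where $h>0$ we have $v_0^\delta=1$ and $v_{n+1}^\delta=(Nv_n^\delta)\circ F$. The invariance of $h$ and $\mu$, and (\ref{one}) integrated over $y$, give
\[
\int h^2\ln v_{n+1}^\delta\,d\mu=\int h^2\ln Nv_n^\delta\,d\mu\ge\int h^2\ln v_n^\delta\,d\mu-C_Ms^2\|\partial_ph\|^2 .
\]
Iterating and letting $\delta\to0$ proves (\ref{ent}).
\end{proof}

\section{Recurrence time statistics}
\label{rts}

Our first result involves only the RTS, the noise and the width of the band.

\begin{theorem}\label{t1}
For every measure-preserving $F$, every white noise with $m_1>0$ and every $\tau\ge1$,
\begin{equation}
\Pc(\tau)\ge\frac{m_1}{49\sqrt\tau+5m_1\tau}\sum_{\tau'>\tau}\Pc(\tau'),\qquad S_\tau\le\rho^\tau .
\label{main}
\end{equation}
The same bounds hold if an arbitrary independent stationary noise is added to the white noise.
\end{theorem}

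\begin{proof}
The second bound is the usual energy estimate: Lemma \ref{l1} gives $S_n\le\|v_n\|\le\rho^n$. In particular $S_n\to0$, so $S_n=\sum_{j>n}q_j$.

For the first bound we use a discrete form of the Modica--Mortola estimate from the theory of interfaces \cite{Mod}. Let $\phi(t)=3t^2-2t^3$. On $[0,1]$ we have $\phi(t)\ge t^2$, the derivative $\phi'(t)=6t(1-t)$ is at most $3\sqrt{t(1-t)}$, and $|\phi''|\le6$. Hence
\[
|\phi(t')-\phi(t)|\le3|t'-t|\sqrt{t(1-t)}+3|t'-t|^2 .
\]
Take $v=v_k$ from Lemma \ref{l2} and apply Lemma \ref{l1} to $\phi(v)$. With the Cauchy--Schwarz inequality this gives
\begin{align*}
m_1(S_n-5nq_n)&\le m_1\|\phi(v)\|_1\le\E\|\Delta_\zeta\phi(v)\|_1\\
&\le3\Bigl[2\cE(v)\int v(1-v)\,d\mu\Bigr]^{1/2}+6\cE(v)\\
&\le\bigl(3\sqrt{40n}+30\bigr)q_n\le49\sqrt n\,q_n .
\end{align*}
Solving for $q_n$ yields (\ref{main}).

Neither this argument nor Lemmas \ref{l1} and \ref{l2} use any structure of the coordinate $y$, which may range over any probability space. An added stationary noise can therefore be included in $y$, with $F$ acting on its sample path by the shift. This proves the last assertion.
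\end{proof}

An island keeps the sum in (\ref{main}) of order one until the time $s^{-2}$. This leads to bounds on the entire RTS curve.

\begin{theorem}\label{t2}
Suppose that $F$ has an island. For all regular noises and all $\tau\ge1$,
\begin{equation}
c\,\frac{s}{\sqrt\tau}\,e^{-Cs^2\tau}\le\Pc(\tau)\le\frac C\tau\,e^{-cs^2\tau}.
\label{two}
\end{equation}
This holds in particular for the standard map at $K=3.28$ and $K=4.23$ with $R\subset\{|p|\ge0.2\}$.
\end{theorem}

\begin{proof}
Lemma \ref{l3} and Jensen's inequality give
\[
S_n\ge\int h^2v_n\,d\mu\ge\|h\|^2\exp\bigl(-C_Mns^2\|\partial_ph\|^2/\|h\|^2\bigr).
\]
By (\ref{good}), the prefactor in (\ref{main}) is at least $csn^{-1/2}/(1+s\sqrt n)$. Since $1+s\sqrt n\le2e^{s^2n}$, the lower bound follows. For the upper bound, (\ref{mono}) gives $q_n\le(2/n)S_{\lfloor n/2\rfloor}\le(2/n)\rho^{\lfloor n/2\rfloor}$, and $\rho\le e^{-cs^2}$ by (\ref{good}).
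\end{proof}

Theorem \ref{t2} has three consequences. First, the cutoff time is of order $\tau_*=\lfloor s^{-2}\rfloor$, and both $\Pc(\tau_*)$ and the final decay rate are of order $s^2$. The same constants serve for Gaussian and uniform noise. This is a precise form of the role assigned to the standard deviation in \cite{SMB}.

Second, trapping is always enhanced. Without noise, $q_n$ is monotone and summable, so the noiseless RTS is $o(1/\tau)$. With noise, (\ref{two}) bounds $\tau\Pc(\tau)$ away from zero on every window $t\tau_*\le\tau\le\tau_*/t$ with fixed $t\in(0,1)$. On such a window the ratio of the noiseless to the noisy RTS tends uniformly to zero as $s\to0$.

Third, for $1\le\tau\le\tau_*$,
\begin{equation}
c\Bigl(\frac{\tau_*}\tau\Bigr)^{1/2}\le\frac{\Pc(\tau)}{\Pc(\tau_*)}\le C\,\frac{\tau_*}\tau .
\label{slope}
\end{equation}
A power law $\tau^{-\varepsilon}$ that ends at the cutoff, and covers a growing number of decades as $s\to0$, must therefore have $1/2\le\varepsilon\le1$.

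\section{Trapping exponent}
\label{expo}

We now show that this range cannot be narrowed. Let $A=\{h>0\}$ and $V(w)=\mu\{0<h<w\}$. We call the phase space \emph{sharply divided with exponent} $\alpha\in(0,1]$ if the following conditions hold.

\smallskip
\noindent(H1) Without noise, almost every point outside $A$ eventually visits $R$.

\noindent(H2) There is a $C_0$ such that, for each $z\in A$, the segment $\{z+te:|t|\le C_0h(z)\}$ contains an interval of positive length disjoint from $A$.

\noindent(H3) $V(w)\asymp w^\alpha$ for $0<w\le1$.
\smallskip

The number $\alpha$ is a fat-fractal exponent of the kind studied in \cite{UF}. A smooth boundary corresponds to $\alpha=1$. In the absence of dynamics, the analogous relation between the volume of a boundary layer and heat loss is known \cite{vdB}.

\begin{theorem}\label{t3}
Let the noise be regular.

(a) Let $A$ be the KAM disc, or pair of discs, constructed for the standard map in Sec.~\ref{isl}, and let $R$ be its complement. Then $\Pc(\tau)\asymp s\tau^{-1/2}$ for $1\le\tau\le s^{-2}$.

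(b) If the phase space is sharply divided with exponent $\alpha$, there is a time $\tau_0(s)=o(s^{-2})$ such that, for small $s$,
\begin{equation}
\Pc(\tau)\asymp s^\alpha\tau^{-\varepsilon},\qquad\varepsilon=1-\frac\alpha2,\qquad\tau_0(s)\le\tau\le s^{-2}.
\label{frac}
\end{equation}

(c) Every $\alpha\in(0,1]$ occurs for a $C^\infty$ area-preserving diffeomorphism of $\T^2$, with $R$ a band.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l3} to the invariant function $\min(h/w,1)$. Its derivative is at most $C/w$ in modulus and vanishes almost everywhere outside $\{0<h<w\}$. Since $1-v\le\ln(1/v)$,
\begin{equation}
\int_{h\ge w}(1-v_n)\,d\mu\le C\,\frac{ns^2}{w^2}\,V(w).
\label{layer}
\end{equation}
The choice $w=s\sqrt n$ gives
\begin{equation}
S_n\ge\mu(A)-CV(s\sqrt n).
\label{loss}
\end{equation}

(a) Here $S_0=\mu(A)$. Equations (\ref{mono}), (\ref{loss}) and (\ref{Vkam}) give $nq_n\le S_0-S_n\le Cs\sqrt n$. The lower bound is Theorem \ref{t2}.

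(b) Write $w=s\sqrt n$, so that the claim is $nq_n\asymp w^\alpha$. It suffices to fix $t>0$ and prove this for $t\le w\le1$ and $s\le s_0(t)$, with constants independent of $t$. One can then let $t$ tend to zero slowly enough with $s$.

Put $\delta_s=\sup_{k\ge1/s}\int_{A^c}v_k\,d\mu$. As $s\to0$, the operator $N$ tends strongly to the identity on $L^2$. For fixed $m$, the function $v_m$ therefore tends to the indicator of noiseless survival up to time $m$. Since $v_k\le v_m$ for $k\ge m$, (H1) implies $\delta_s\to0$. For small $s$, (\ref{mono}) and (\ref{loss}) now give the upper bound:
\[
\tfrac n2\,q_n\le S_{\lfloor n/2\rfloor}-S_n\le\delta_s+CV(w)\le C'w^\alpha .
\]

For the lower bound, let $\lambda$ be a large constant. If $w>1/\lambda$ the bound follows from Theorem \ref{t2}, so assume $\lambda w\le1$. Take $v=v_k$ from Lemma \ref{l2} and let $Y=\{w\le h<\lambda w\}$. From $v^2\ge1-2(1-v)$, (\ref{layer}) and (H3),
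\[
\int_Yv^2\,d\mu\ge V(\lambda w)-CV(w)\ge5w^\alpha ,
\]
provided that $\lambda$ is large enough in terms of the constants in (H3) and (\ref{layer}).

Choose $d=d(t)>0$ so that the interval in (H2) can be taken of length $d$, except for a set of points $z\in A$ of area at most $t^\alpha$. Removing this set from $Y$ leaves a set $Y'$ with $\|v\mathbf 1_{Y'}\|\ge2w^{\alpha/2}$.

By (\ref{good}) and $\cE(v)\le5q_n$, there is a number $u$ with $s/(8M)\le|u|\le2s$ and $\|\Delta_uv\|^2\le40q_n$. Let $m=\lceil C_0\lambda w/|u|\rceil\le C\sqrt n$. For $z\in Y'$ and small $s$, at least $d/(2|u|)$ of the points $z+jue$ with $|j|\le m$ lie outside $A$. Telescoping from $z$ to each of them and averaging gives
\[
v(z)\le\sum_{|j|\le m}|\Delta_uv(z+jue)|+\frac{2|u|}d\sum_{|j|\le m}(v\mathbf 1_{A^c})(z+jue).
\]
Taking $L^2$ norms,
\[
2w^{\alpha/2}\le(2m+1)\sqrt{40q_n}+\frac{2(2m+1)|u|}d\sqrt{\delta_s}.
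\]
The product $(2m+1)|u|$ is bounded, so the last term is below $t^{\alpha/2}\le w^{\alpha/2}$ for small $s$. Hence $nq_n\ge cw^\alpha$.

(c) For $\alpha<1$, place open arcs $J_j$ of lengths $cj^{-1/(1-\alpha)}$ one after another on the circle, separated by gaps of positive length and accumulating at a single point. For $\alpha=1$ take one arc. Let $O$ be the union of the arcs. Choose a smooth function $\Omega:\T\to[0,b]$ whose zero set is the closure of $O$, and set
\[
F(y,p)=\bigl(y+\Omega(p-y),\;p+\Omega(p-y)\bigr),\qquad R=\T\times B,
\]
\[
h(y,p)=\min\{\operatorname{dist}(p-y,O^c),\;\operatorname{dist}(p,B)\}.
\]
The map is a smooth shear that preserves area and $p-y$. Points with $\Omega(p-y)=0$ are fixed. Along every other orbit $h=0$, and $p$ advances by a constant step in $(0,b]$ and so reaches $B$. As the boundary of $O$ is countable, (\ref{h}) and (H1) follow. Condition (H2) holds with $C_0=2$, because each end of an arc adjoins a gap and $B$ has positive length. Finally, $p-y$ and $p$ are independent and uniform under $\mu$, so $V(w)\asymp w+\sum_j\min(|J_j|,w)\asymp w^\alpha$.
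\end{proof}

Part (a) justifies the random-walk exponent of \cite{AK,AE,ALL} for one stay inside a smooth KAM curve. Parts (b) and (c) show that, for a general map, the exponent need not approach $1/2$ as the noise vanishes. The value $\varepsilon=0.65$ of \cite{SMB} would correspond in (\ref{frac}) to $\alpha=0.7$ and to an amplitude proportional to $D^{0.7}$. That reading is conjectural, since we have not verified (H1)--(H3) for a recurrence region in the chaotic sea of the standard map.

\section{Correlated noise}
\label{corr}

The correlated noise in \cite{SMB} is generated by a second standard map, whose long correlations come from sticky episodes. We model these episodes by a renewal process. Renewal step noise is a common model of intermittent forcing; see, for example, \cite{BM}.

Cut the time axis into phases by a stationary renewal process whose phase lengths $L$ satisfy
\[
\Pb(L=1)>0,\qquad\Pb(L\ge n)\sim c_Ln^{-\gamma},\qquad c_L>0,\quad\gamma>1 .
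\]
Within each phase, let the noise follow a fresh copy of a stationary sequence $(\theta_n)$, called the pattern. The copies are independent of each other and of the lengths, and $\theta_0$ has a density. The pattern may be constant, periodic or quasiperiodic, for instance. We call this noise \emph{intermittent}. Its intensity need not be small.

Let $a_n$ be the survival probability $S_n$ computed for a trajectory driven by one unending pattern. It decreases to a limit $a_\infty$, the mean area that a pattern keeps out of $R$ forever.

\begin{theorem}\label{t4}
For every area-preserving $F$ and every intermittent noise,
\begin{equation}
\lim_{\tau\to\infty}\frac{\Pc(\tau)}{\Pb(L\ge\tau)}=\frac{a_\infty}{\mu(R)\,\E L}.
\label{tail}
\end{equation}
\end{theorem}

\begin{proof}
Let $S_n^\circ$ be the survival probability when a new phase starts at time zero. Condition on the lengths of the first $j$ phases, and on the noise in those of length at least two. The probability of surviving these phases is computed by a recursion like (\ref{rec}). A step in a longer phase does not increase the $L^2$ norm. A phase of length one contracts it by the factor $\rho<1$ of Lemma \ref{l1}, formed with the law of $\theta_0$. All $j$ phases end by time $n$ unless one is longer than $n/j$. Averaging over the lengths, we obtain
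\[
S_n^\circ\le j\,\Pb(L>n/j)+\bigl[1-(1-\rho)\Pb(L=1)\bigr]^j .
\]
The choice $j=\lceil\ln^2n\rceil$ shows that $S_n^\circ=o(n^{1-\gamma})$.

For the stationary noise, let $L_0$ be the number of kicks $\eta_0,\eta_1,\dots$ in the phase containing time zero. Its law is $\Pb(L_0=n)=\Pb(L\ge n)/\E L$, so
\[
\Psi(n):=\Pb(L_0\ge n)\sim\frac{c_L\,n^{1-\gamma}}{(\gamma-1)\E L}.
\]
Given $L_0$, the point $Z_{L_0}$ has law $\mu$ and is independent of the later phases. For $m=\lceil(1-\delta)n\rceil$, separating the cases $L_0\ge m$ and $L_0<m$ gives
\[
a_n\Psi(n)\le S_n\le a_m\Psi(m)+S_{n-m}^\circ .
\]
Letting $n\to\infty$ and then $\delta\to0$, we find $S_n/\Psi(n)\to a_\infty$.

With $m'=\lceil(1+\delta)n\rceil$, Eq.~(\ref{mono}) gives
\[
\frac{S_n-S_{m'}}{m'-n}\le q_n\le\frac{S_m-S_n}{n-m}.
\]
Multiplying by $n^\gamma$ and taking the same two limits yields $n^\gamma q_n\to a_\infty c_L/\E L$, which is (\ref{tail}).
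\end{proof}

Thus the longest recurrences come from a single long phase during which the trajectory stays trapped. The last theorem shows that the correlation function cannot detect this mechanism.

\begin{theorem}\label{t5}
Consider the standard map at $K=3.28$ or $K=4.23$, with $R\subset\{|p|\ge0.2\}$. For every $s>0$ and $\gamma>1$ there are two stationary noises with the same one-time law $\mathcal N(0,s^2)$ and the same correlation function $\Gamma(t)\sim\mathrm{const}\cdot t^{-(\gamma-1)}$, with the following properties. For the first, $\tau^\gamma\Pc(\tau)$ has a finite positive limit. For the second, $\Pc(\tau)$ decays at least exponentially.
\end{theorem}

\begin{proof}
The first noise is intermittent, with a constant pattern $\theta_n\equiv\theta$ of law $\mathcal N(0,s^2)$. Nondegeneracy of the elliptic orbits of Sec.~\ref{isl} is an open condition. For small $|\theta|$, the map $z\mapsto F(z)+\theta e$ therefore has invariant discs of positive area that avoid $R$. Such values of $\theta$ have positive probability, so $a_\infty>0$ and Theorem \ref{t4} applies.

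Two kicks are equal if they belong to the same phase, and independent otherwise. Hence
\[
\Gamma(t)=s^2\,\Pb(L_0>|t|)=\frac{s^2}{\E L}\sum_{l\ge1}\Pb(L=l)\,(l-|t|)_+ ,
\]
which has the stated decay.

The second noise is the centered Gaussian process with covariance $\Gamma$. Each function $(l-|t|)_+$ is a covariance, namely that of a moving sum of $l$ independent variables of unit variance. The term $l=1$ is white. The process is therefore the sum of a Gaussian white noise of variance $s^2\Pb(L=1)/\E L>0$ and an independent stationary noise. Theorem \ref{t1} gives $\mu(R)\Pc(\tau)\le S_{\tau-1}\le\rho^{\tau-1}$ with $\rho<1$.
\end{proof}

\section{Conclusions}
\label{conc}

The RTS of a conservative map with white noise obeys the inequality (\ref{main}), whatever the dynamics. One island then suffices to prove enhanced trapping, to place the cutoff at a time of order $s^{-2}$ and to confine the trapping exponent to $[1/2,1]$. These statements hold for the standard map at both parameters studied in \cite{SMB}. In a sharply divided phase space the exponent equals $1-\alpha/2$, so it reflects the geometry of the island boundaries.

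For correlated noise, the standard deviation and the correlation function together do not determine even the type of decay. Intermittent noise passes its own exponent to the RTS whenever its patterns trap a positive area. This happens with a stable and with an unstable central point. Any independent Gaussian or uniform white component, however weak, removes the algebraic tail.

Two questions raised by \cite{SMB} remain open. We have bounded, but not computed, the exponent for returns to the chaotic sea of the standard map. Also, the deterministic noise generator used there is not a renewal process, so Theorem \ref{t4} does not determine the tail exponent $2.0$ measured with it.

Since the coordinate $y$ is arbitrary in the proofs of Theorems \ref{t1} and \ref{t4}, both hold for volume-preserving maps of a torus of any dimension, with noise in a single momentum and a recurrence region containing a band in that momentum. Theorem \ref{t2} also needs an invariant function, which KAM theory supplies here because invariant curves divide a two-dimensional phase space.

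\begin{thebibliography}{99}
\bibitem{KRW} C. F. F. Karney, A. B. Rechester, and R. B. White, Physica D \textbf{4}, 425 (1982).
\bibitem{FMG} E. Floriani, R. Mannella, and P. Grigolini, Phys. Rev. E \textbf{52}, 5910 (1995).
\bibitem{AK} E. G. Altmann and H. Kantz, Europhys. Lett. \textbf{78}, 10008 (2007).
\bibitem{AE} E. G. Altmann and A. Endler, Phys. Rev. Lett. \textbf{105}, 244102 (2010), arXiv:1008.3935.
\bibitem{ALL} E. G. Altmann, J. C. Leit\~ao, and J. Viana Lopes, \emph{Effect of noise in open chaotic billiards}, arXiv:1203.1791.
\bibitem{KKK} A. Kruscha, R. Ketzmerick, and H. Kantz, Phys. Rev. E \textbf{85}, 066210 (2012).
\bibitem{BXY} A. Blumenthal, J. Xue, and L.-S. Young, Ann. Math. \textbf{185}, 285 (2017).
\bibitem{DLG} G. Del Magno, J. Lopes Dias, and J. P. Gaiv\~ao, \emph{Lyapunov exponents and rigidity in random billiards and standard maps}, arXiv:2601.08814.
\bibitem{LS} Z. Liu and Y. Shi, \emph{Quantitative exponential mixing for the randomized Chirikov standard map}, arXiv:2605.20702.
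\bibitem{SMB} R. M. da Silva, C. Manchein, and M. W. Beims, \emph{Exploring conservative islands using correlated and uncorrelated noise}, arXiv:1802.07824.
\bibitem{HM} J. R. Homan and J. D. Meiss, \emph{Recurrence and stickiness in the noisy Harper map}, arXiv:2510.01133.
\bibitem{Kac} M. Kac, Bull. Am. Math. Soc. \textbf{53}, 1002 (1947).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971).
\bibitem{Laz} V. F. Lazutkin, \emph{KAM Theory and Semiclassical Approximations to Eigenfunctions} (Springer, Berlin, 1993).
\bibitem{Pos} J. P\"oschel, Commun. Pure Appl. Math. \textbf{35}, 653 (1982).
\bibitem{BHN} H. Berestycki, F. Hamel, and N. Nadirashvili, Commun. Math. Phys. \textbf{253}, 451 (2005).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{28}, 1 (1975).
\bibitem{Mod} L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123 (1987).
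\bibitem{UF} D. K. Umberger and J. D. Farmer, Phys. Rev. Lett. \textbf{55}, 661 (1985).
\bibitem{vdB} M. van den Berg, Probab. Theory Relat. Fields \textbf{100}, 439 (1994).
\bibitem{BM} M. Bianucci and R. Mannella, \emph{Memory kernel and closure for systems driven by intermittent forcing with power-law waiting times}, arXiv:2611.23092.
\end{thebibliography}

\end{document}
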